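\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wt}{W_{3D}}
\newcommand{\ft}{f_{3D}}
\newcommand{\Ri}{R_{in}}
\newcommand{\Ro}{R_{out}}
\newcommand{\Ti}{T_{in}}
\newcommand{\To}{T_{out}}
\newcommand{\Ez}{\mathcal{E}_0}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A short proof of the energy scaling law for wrinkles\\ in an annular thin film}
\author{Claude}
\date{Autonomous unpublished manuscript}
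\maketitle

\begin{abstract}
Bella and Kohn proved that the least energy of a radially stretched annular film of thickness $h$
exceeds the relaxed energy by an amount of order $h$, both in a reduced model and in nonlinear
three-dimensional elasticity. We give a short, self-contained proof of this law under a subset of
their hypotheses. For the upper bound we replace their cascade by one family of wrinkles, which
become narrower toward the edge of the wrinkled region. For the lower bound we restrict the
deformation to a single cylindrical section of the film. There it is almost holomorphic, and the mean
value property takes the place of the geometric rigidity theorem.
\end{abstract}

\section{Introduction}

When the two edges of a thin elastic annulus are pulled in the radial direction, and the inner load is
strong enough, the material circles near the hole are drawn inward and have length to spare. The film
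disposes of this length by wrinkling. Bella and Kohn~\cite{BK} determined the cost: the least energy
per unit thickness lies between $\Ez+C_1h$ and $\Ez+C_2h$, where $h$ is the thickness, $\Ez$ is the
minimum of the relaxed problem, and $0<C_1<C_2$.

In this paper we give a simpler proof of their result. The main statement is Theorem~\ref{thm-3d}, which
concerns three-dimensional elasticity; Theorem~\ref{thm-2d} is its counterpart for the reduced model. No
lemma of~\cite{BK} is used, and what we need about the relaxed problem is proved here as well. Apart from
elementary facts about singular values, Sobolev spaces and holomorphic functions, the only
tool is the $L^p$ estimate for the Cauchy transform, stated in Section~\ref{sec-lemma}.

\subsection{Context}

Davidovitch et al.~\cite{Dav} studied the stretched annulus within an ansatz, and the relaxed energy of
a membrane goes back to Pipkin~\cite{Pipkin}. As far as we know, the proof in~\cite{BK} is the only one
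available for the nonlinear models. Its upper bound uses about $|\log h|$ generations of period doubling
and a boundary layer. Its three-dimensional lower bound applies a mixed-growth version of the rigidity
theorem of Friesecke, James and M\"uller~\cite{FJM} on chains of cubes, after a series of coercivity
lemmas. Later work goes beyond the scaling law in the F\"oppl--von K\'arm\'an setting.
Bella~\cite{Bella} found the prefactor in a model problem, Bella and Marziani~\cite{BM} found its
$\Gamma$-limit, and Marziani~\cite{Mar} treated the annulus. These papers do not cover the nonlinear
energies considered here.

Several of our ingredients are borrowed. From~\cite{BK} we keep the overall plan: subtract the work of
the relaxed stress, use von Neumann's trace inequality, anchor the deformation in the taut outer ring,
and interpolate at the length $h^{1/2}$. Prescribing the tangent of a corrugated curve is a device of
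Kuiper~\cite{Kuiper}. Wrinkles that fill only part of each period appear in the work of
Tobasco~\cite{Tob}, and shrinking folds are used, together with splitting ones, by Bourne, Conti and
M\"uller~\cite{BCM}. Lemma~\ref{lm-strip} could also be deduced from the $L^p$ rigidity theorem
\cite{FJM,CS}. Our direct proof starts from a singular-integral splitting like the one in~\cite{CS}, and
continues with a variant of the Borel--Carath\'eodory inequality.

\subsection{The main idea}

The wrinkled region is an annulus $\Ri<r<L$, and the fraction of length to be disposed of at radius $r$
is $\eps\sim L-r$. With $k\sim h^{-1/2}$ sinusoidal wrinkles the height is $\eps^{1/2}/k$. Its radial
derivative just fails to be square integrable, which costs a factor $|\log h|$. We keep the number $k$
fixed, but let each wrinkle occupy only a fraction $\ell$ of its period, with slope of order $\ell$. This
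absorbs a fraction of order $\ell^3$ of the length, so $\ell\sim\eps^{1/3}$. The curvature is still
$O(k)$, while the height is now $\eps^{2/3}/k$, whose radial derivative is square integrable. So no
cascade is needed.

For the lower bound we work with $\Wt$ itself and never pass through the membrane energy. The excess
over $\Ez$ is the integral of a sum of three nonnegative terms. In the wrinkled region they vanish
together only if the film is in uniaxial radial tension, and then the hoop and thickness directions
contract by the \emph{same} factor. A section $\{r=\text{const}\}$ is therefore mapped almost
conformally, with almost constant dilation. A holomorphic function of almost constant modulus has small
derivative. This gives the bending estimate, and interpolation finishes the proof.

Section~\ref{sec-model} introduces the two models and Section~\ref{sec-relax} treats the relaxed problem.
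The reduced model is the subject of Section~\ref{sec-2d}, whose three lemmas are used again for the
three-dimensional model in Section~\ref{sec-3d}. Section~\ref{sec-disc} has some closing comments, and
the Appendix proves one pointwise lemma.

We use cylindrical coordinates $(r,\theta,x_3)$ and write all matrices in the frame
$(e_r,e_\theta,e_3)$. Thus the columns of $Du$ are $\partial_ru$, $r^{-1}\partial_\theta u$ and
$\partial_3u$. The norms $\|g\|_p=(\fint|g|^p)^{1/p}$ are averaged over the domain in question.
The constants $c,C>0$ may depend on the material, the radii and the loads, but not on $h$.

\section{The model}\label{sec-model}

Let $\Omega=\{x'\in\R^2:\Ri<|x'|<\Ro\}$ with $0<\Ri<\Ro$, and let $\Omega_h=\Omega\times(-h/2,h/2)$. A
deformation $u\in W^{1,p}(\Omega_h;\R^3)$ is \emph{admissible} if $\det Du>0$ a.e. Its energy per unit
thickness, including the work of the dead loads $\Ti,\To>0$, is
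\begin{equation*}
 E_h^{3D}(u)+B_h^{3D}(u)=\frac1h\int_{\Omega_h}\Wt(Du)\ud x
 +\frac{\Ti}h\int_{r=\Ri}u\cdot e_r\ud S-\frac{\To}h\int_{r=\Ro}u\cdot e_r\ud S .
\end{equation*}
The material is isotropic: $\Wt(F)=\ft(\lambda_1,\lambda_2,\lambda_3)$, where $\ft$ is symmetric and the
$\lambda_j$ are the singular values of $F$.

\subsection{The reduced model}

For $M\in\R^{3\times2}$ let $W(M)=\min_{\xi\in\R^3}\Wt(M|\xi)$. Reflecting $\xi$ in a plane that contains
the range of $M$ does not change the singular values, so there is always an optimal $\xi$ with
$\det(M|\xi)\ge0$. For $u\in W^{2,2}(\Omega;\R^3)$ the reduced energy is
\begin{equation*}
 E_h(u)=\int_\Omega W(Du)+h^2|D^2u_3|^2\ud x'+B(u),\qquad
 B(u)=\Ti\int_{r=\Ri}u\cdot e_r\ud S-\To\int_{r=\Ro}u\cdot e_r\ud S .
\end{equation*}
Positivity of the determinant is a standing convention in~\cite{BK}. In the reduced model we take it to
mean that $u$ is \emph{admissible} if $\det D(u_1,u_2)>0$ a.e. Some condition of this kind is needed; see
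Remark~\ref{rmk-E0}.

\subsection{The energy density}

We assume that for some $p\in(1,2]$
\begin{equation}\label{H1}
 \ft\in C^2([0,\infty)^3),\qquad \ft\ge\ft(1,1,1)=0,\qquad D^2\ft>0,\qquad \ft(\lambda)\ge c|\lambda|^p-C .
\end{equation}
As in~\cite{BK} we set
\begin{equation}\label{H2}
 f(\lambda_1,\lambda_2)=\min_{t>0}\ft(\lambda_1,\lambda_2,t),\qquad
 w(\lambda)=\argmin_{t>0}f(\lambda,t)\quad(\lambda>1),
\end{equation}
it being understood that these minima are attained. Finally we assume that, for every $\lambda>1$,
\begin{equation}\label{H3}
 \big(\lambda-w(\lambda)\big)\det D^2f>\partial_1f\;\partial_{12}f\qquad\text{at the point }(\lambda,w(\lambda)).
\end{equation}
All of this is assumed in~\cite{BK}. The other hypotheses made there, such as monotonicity in the
invariants, monotonicity of $w$ and the sign of $\partial_{12}f$, will not be needed.

\section{The relaxed problem}\label{sec-relax}

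In this section we construct the radial solution of the relaxed problem. We then use it to write the
excess energy as the integral of a nonnegative density.

\subsection{The one-dimensional problem}

It is convenient to take the stresses as unknowns. For $\sigma=(\sigma_1,\sigma_2)$ with $\sigma_1>0$ and
$\sigma_2\ge0$, let $\Lambda(\sigma)$ be the unique minimizer of
$\ft(\lambda)-\sigma_1\lambda_1-\sigma_2\lambda_2$ on $[0,\infty)^3$. By symmetry and uniqueness, its
entries are ordered like those of $(\sigma_1,\sigma_2,0)$, and equal stresses give equal entries. Suppose
that $\sigma_1\ge\sigma_2$; otherwise exchange the indices. Comparison with $(1,1,1)$ gives $\Lambda_1>1$,
and then~\eqref{H2} gives $\Lambda_2\ge w(\Lambda_1)>0$ and $\Lambda_3>0$. Hence the minimizer is interior,
$\Lambda$ is $C^1$ by the inverse function theorem, and
\begin{equation}\label{eq-Lambda}
 D\ft(\Lambda)=(\sigma_1,\sigma_2,0),\qquad
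 \frac{\partial(\Lambda_1,\Lambda_2)}{\partial(\sigma_1,\sigma_2)}=(D^2f)^{-1},\qquad
 \Lambda_1>\Lambda_2=\Lambda_3=w(\Lambda_1)\quad\text{if }\sigma_2=0 .
\end{equation}

The relaxed energy is $E_0(u)=\int_\Omega W_r(Du)\ud x'+B(u)$, where $W_r$ is the quasiconvex envelope
of $W$. For a radial map $u_0=v(r)e_r$ with radial stress $\sigma_1(r)>0$ and hoop stress $\sigma_2(r)$,
the Euler--Lagrange equations and natural boundary conditions read
\begin{equation}\label{EL}
\begin{gathered}
 (r\sigma_1)'=\sigma_2\ge0,\qquad v'=\Lambda_1(\sigma),\qquad
 v/r\le\Lambda_2(\sigma)\ \text{ with equality where }\sigma_2>0,\\
 \sigma_1(\Ri)=\Ti,\qquad\sigma_1(\Ro)=\To .
\end{gathered}
\end{equation}
We take~\eqref{EL} as the definition of $v$, and check in Remark~\ref{rmk-E0} that $u_0$ minimizes $E_0$.
The fraction of the hoop length that has to be disposed of is
\[
 \eps(r):=1-\frac{v(r)}{r\Lambda_2(\sigma(r))}\ge0 .
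\]

\begin{theorem}\label{thm-rel}
Assume \eqref{H1}--\eqref{H3} and fix $\To>0$. For each $\Ti\in\mathcal I:=(\To,\To\Ro/\Ri)$ the
system~\eqref{EL} has a unique solution. The stresses are Lipschitz, $\sigma_1>\sigma_2$ on $[\Ri,\Ro]$,
and $\sigma_2(\Ro)>0$. The set $\mathcal I_*$ of those $\Ti\in\mathcal I$ for which
\begin{equation}\label{eq-range}
 0<v(\Ri)/\Ri<w(v'(\Ri))
\end{equation}
is open and nonempty. If $\Ti\in\mathcal I_*$, there is $L\in(\Ri,\Ro)$ such that
\begin{equation}\label{eq-eps}
 \sigma_2=0\ \text{ and }\ c(L-r)\le\eps\le1-c\ \text{ on }[\Ri,L],\qquad \eps=0\ \text{ on }[L,\Ro].
\end{equation}
\end{theorem}

Condition~\eqref{eq-range} is the one that defines the range of loads in~\cite{BK}. It is equivalent to
$0<\eps(\Ri)<1$.

\begin{proof}
Put $y=v/r$. The function $\Lambda_2(\sigma_1,\cdot)$ has positive derivative. It is unbounded, since
$\partial_2\ft(\Lambda)=\sigma_2$ and $\Lambda_2$ is the largest entry for large $\sigma_2$. So the
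algebraic conditions in~\eqref{EL} determine $\sigma_2$ as a locally Lipschitz function of $(\sigma_1,y)$,
and we are left with
\[
 r\sigma_1'=\sigma_2-\sigma_1,\qquad ry'=\Lambda_1-y ,
\]
which is autonomous in $\log r$. For $t\in[0,\To]$ we solve it inward from $\Ro$, starting from
$\sigma_1=\To$ and $y=\Lambda_2(\To,t)$, so that $\sigma_2(\Ro)=t$. States with $\sigma_2=\sigma_1$ are
rest points. Hence the solution is constant if $t=\To$, and has $\sigma_2<\sigma_1$ throughout if $t<\To$.
It follows that $\To\le\sigma_1\le\To\Ro/r$ and that $v'$ is bounded. The solution therefore reaches
$\Ri$ and depends continuously on $t$.

The $C^1$ function $\gamma=\Lambda_2(\sigma_1,0)-y$ is negative exactly where $\sigma_2>0$, and
$\eps=\max(\gamma,0)/\Lambda_2$. At any zero of $\gamma$, \eqref{eq-Lambda} and~\eqref{H3} give
\[
 r\gamma'=\frac{\partial_1f\,\partial_{12}f}{\det D^2f}-\big(\Lambda_1-w(\Lambda_1)\big)<0 .
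\]
So $\gamma$ has at most one zero; this zero is simple and $\gamma>0$ to its left. For $t=0$ the zero is
$\Ro$, whence $\sigma_2\equiv0$, $\sigma_1(\Ri)=\To\Ro/\Ri$ and $\eps(\Ri)>0$. For $t=\To$ we have
$\sigma_1(\Ri)=\To$ and $\eps(\Ri)=0$.

If $[\,\cdot\,]$ denotes the difference of two solutions of~\eqref{EL} with the same loads, then
$[\sigma_2][y]\ge[\sigma_2][\Lambda_2]$, and so
\[
 0=\int_{\Ri}^{\Ro}\big(r[\sigma_1][v]\big)'\ud r
 \ge\int_{\Ri}^{\Ro}\big([\sigma_1][\Lambda_1]+[\sigma_2][\Lambda_2]\big)\,r\ud r .
\]
Strict convexity of $\ft$ forces $[\sigma]=0$. Thus $t\mapsto\sigma_1(\Ri)$ is injective, hence a
homeomorphism from $(0,\To)$ onto $\mathcal I$. This gives existence, and also uniqueness, because $v$ is
determined by $\sigma$ when $\sigma_2(\Ro)>0$. By continuity, $0<\eps(\Ri)<1$ on a nonempty open set of
$t\in(0,\To)$. For such $t$ we have $\gamma(\Ri)>0>\gamma(\Ro)$, and $v>0$ since $v$ increases. Then
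\eqref{eq-eps} holds with $L$ the zero of $\gamma$.
\end{proof}

\subsection{The excess energy}

From now on $\Ti\in\mathcal I_*$, and $\sigma$, $\Lambda$, $\eps$ denote the Lipschitz functions of $r$
just constructed. We define
\begin{gather*}
 \Ez:=\int_\Omega\ft(\Lambda)-\sigma_1\Lambda_1-\sigma_2\Lambda_2\ud x',\\
 Q(r,F):=\Wt(F)-\ft(\Lambda)-\sigma_1(F_{11}-\Lambda_1)-\sigma_2(F_{22}-\Lambda_2).
\end{gather*}
For a $3\times2$ matrix $M$ we put $Q(r,M):=Q(r,(M|\xi))$, with $\xi$ optimal and $\det(M|\xi)\ge0$.
By~\eqref{EL} the field $\sigma_1e_r\otimes e_r+\sigma_2e_\theta\otimes e_\theta$ is divergence free and
its boundary tractions are the applied loads. Integration by parts therefore gives
\begin{equation}\label{eq-excess}
\begin{aligned}
 E_h^{3D}(u)+B_h^{3D}(u)-\Ez&=\frac1h\int_{\Omega_h}Q(r,Du)\ud x,\\
 E_h(u)-\Ez&=\int_\Omega Q(r,Du)+h^2|D^2u_3|^2\ud x' .
\end{aligned}
\end{equation}
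We call these quantities the \emph{excess} of $u$. For $r\le L$ we have $\Lambda_2=\Lambda_3$, and $Q$
vanishes on the circle of block diagonal matrices
\[
 K(r):=\{\diag(\Lambda_1,\Lambda_2R):R\in SO(2)\}.
\]
The following lemma, proved in the Appendix, contains all that we need to know about $Q$.

\begin{lemma}\label{lm-Q}
Let $F\in\R^{3\times3}$ with $\det F\ge0$. Then $Q=Q(r,F)\ge0$, and with $d:=Q^{1/2}+Q^{1/p}$
\begin{equation}\label{Q1}
 |F|\le C(1+d),\qquad |Fe_r-\Lambda_1e_r|+\sigma_2|Fe_\theta-\Lambda_2e_\theta|\le Cd .
\end{equation}
If $r\le L$, then moreover
\begin{align}
 \dist(F,K(r))&\le Cd,\label{Q2}\\
 Q&\le C\dist^2(F,K(r))\qquad\text{whenever }\dist(F,K(r))\le c.\label{Q3}
\end{align}
\end{lemma}

\begin{remark}\label{rmk-E0}
The constant $\Ez$ is the minimum of $E_0$, as in~\cite{BK}. Indeed, $Q\ge0$ says that an affine function
lies below $W$. It then lies below $W_r$, which gives $E_0\ge\Ez$. On the other hand $Du_0$ belongs to the
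rank-one segment with endpoints $(\Lambda_1e_r|\pm\Lambda_2e_\theta)$, at which $W\le\ft(\Lambda)$. Hence
$W_r(Du_0)\le\ft(\Lambda)$, and $E_0(u_0)=\Ez$ because $\sigma_2v/r=\sigma_2\Lambda_2$.

Both endpoints are planar. Without a sign condition on $\det D(u_1,u_2)$, the reduced model would allow
the film to fold within its own plane at no cost in bending.
\end{remark}

\section{The 2D result}\label{sec-2d}

In this section we prove the scaling law for the reduced model. Lemma~\ref{lm-wrinkle} constructs the
wrinkles, and Lemmas~\ref{lm-close} and~\ref{lm-interp} prepare the lower bound. These three lemmas are
all that Section~\ref{sec-3d} takes from here.

\begin{theorem}\label{thm-2d}
Assume \eqref{H1}--\eqref{H3} and let $\Ti\in\mathcal I_*$. There are constants $0<C_1<C_2$ such that, for
all sufficiently small $h$,
\[
 \Ez+C_1h\le\inf_{u\text{ admissible}}E_h(u)\le\Ez+C_2h .
\]
\end{theorem}

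\subsection{The upper bound in the two-dimensional setting}

We identify $z\in\C$ with the vector $\iota(z)=(\re z)\,e_\theta+(\im z)\,e_3$, so that
$\partial_\theta\,\iota(z)=\iota(\partial_\theta z)-(\re z)\,e_r$. Errors will be measured by the weight
$\omega(r):=\max(L-r,h^{1/2})^{-1/3}$, which satisfies
\begin{equation}\label{eq-omega}
 \omega\ge c,\qquad h^{1/2}\omega\le h^{1/3},\qquad\int_{\Ri}^L\omega^2\ud r\le C .
\end{equation}
In the next lemma $Y$ is the displacement of a wrinkled circle and $\Phi$ is its unit tangent.

\begin{lemma}\label{lm-wrinkle}
There are complex-valued Lipschitz functions $\Phi(r,\theta)$ and $Y(r,\theta)$, $2\pi$-periodic in
$\theta$, such that $\Phi=1$ and $Y=0$ for $r\ge L$, while for $r<L$
\begin{gather*}
 |\Phi|=1,\qquad\re\Phi\ge c,\qquad|v+\partial_\theta Y-r\Lambda_2\Phi|\le Ch^{1/2},\\
 |Y|+|\partial_rY|\le Ch^{1/2}\omega,\qquad|D\Phi|+|D\partial_\theta Y|\le Ch^{-1/2}.
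\end{gather*}
\end{lemma}

\begin{proof}
For $a\ge0$ let $G(a)=1-\fint_{-\pi}^\pi(1+a^2\sin^2t)^{-1/2}\ud t$. Then $G(a)/a^2$ is smooth and
positive, $G'(a)>0$ for $a>0$, and $G(a)\to1$ as $a\to\infty$. Fix $A$ with $G(A)>\max\eps$. For
$\ell\in[0,1]$ define a $2\pi$-periodic function of $t$ by
\[
 q(\ell,t)=A\ell\sin(t/\ell)\quad\text{if }|t|<\pi\ell,\qquad q(\ell,t)=0\quad\text{if }\pi\ell\le|t|\le\pi .
\]
It is continuous, and $|\partial_tq|+|\partial_\ell q|\le C$. With $k=\lceil h^{-1/2}\rceil$, and a width
$\ell(r)$ still to be chosen, we set
\[
 \Phi=\frac{1+iq}{\sqrt{1+q^2}},\qquad q=q(\ell(r),k\theta).
\]
Clearly $|\Phi|=1$ and $\re\Phi\ge(1+A^2)^{-1/2}$. Since $q$ is odd in $\theta$, the mean of $\Phi$ over a
period is real. It equals $1-\ell G(A\ell)$.

The map $\ell\mapsto(\ell G(A\ell))^{1/3}$ is smooth with positive derivative on $[0,1]$. We define
$\ell(r)$ by
\[
 \big(\ell G(A\ell)\big)^{1/3}=\min\big(\eps^{1/3},h^{-1/3}\eps\big),\qquad\text{that is,}\qquad
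 \ell G(A\ell)=\eps_h:=\min(\eps,\eps^3/h).
\]
Then $\ell=0$ for $r\ge L$, $|\eps_h-\eps|\le h^{1/2}$ and $|\eps_h'|\le C$. Writing
$\eps_+=\max(\eps,h^{1/2})$ we also have $\ell\le C\eps_+^{1/3}$ and $|\ell'|\le C\eps_+^{-2/3}$. In view
of~\eqref{eq-eps}, this gives
\begin{equation}\label{eq-ell}
 |\ell'|\le Ch^{-1/3},\qquad\ell\,|\ell'|\le C\omega .
\end{equation}
Finally let
\[
 Y(r,\theta)=r\Lambda_2\int_0^\theta\big(\Phi-1+\eps_h\big)\ud\theta' .
\]
The integrand has mean zero, so $Y$ has period $2\pi/k$ and $|Y|\le C/k$. Since $v=r\Lambda_2(1-\eps)$, we
have $v+\partial_\theta Y-r\Lambda_2\Phi=r\Lambda_2(\eps_h-\eps)$. Next, $|\partial_\theta\Phi|\le Ck$ and
$|\partial_r\Phi|\le C|\ell'|$, which gives the bounds on $D\Phi$ and $D\partial_\theta Y$. Moreover
$\partial_r\Phi$ vanishes outside a fraction $\ell$ of each period. Hence
$|\partial_rY|\le C(1+\ell|\ell'|)/k\le Ch^{1/2}\omega$ by~\eqref{eq-ell}.
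\end{proof}

In both models we shall compare the gradient of the test function with
\begin{equation*}
 F_\Phi:=\big(\Lambda_1e_r\,\big|\,\iota(\Lambda_2\Phi)\,\big|\,\iota(i\Lambda_3\Phi)\big),
\end{equation*}
which belongs to $K(r)$ for $r\le L$ and equals $\diag\Lambda$ for $r\ge L$.

The reduced model asks for second derivatives, so here we average $Y$ in $r$. Let
\[
 u=ve_r+\iota(\tilde Y),\qquad\tilde Y(r,\theta)=\fint_r^{r+h}Y(\rho,\theta)\ud\rho .
\]
For $r\ge L$ we have $u=u_0$, which contributes nothing to the excess. Let $r<L$. Since
$\omega(r+h)\le C\omega(r)$, Lemma~\ref{lm-wrinkle} gives
\[
 |\tilde Y|+|\partial_r\tilde Y|+|\partial_\theta(\tilde Y-Y)|\le Ch^{1/2}\omega,\qquad
 |D^2\tilde Y|\le Ch^{-1/2}\omega ;
\]
for $\partial_r^2\tilde Y$ use that it equals $h^{-1}(\partial_rY(r+h,\theta)-\partial_rY(r,\theta))$. So
$u\in W^{2,\infty}$, and $Du$ differs from the first two columns of $F_\Phi$ by $O(h^{1/2}\omega)$. In
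particular $\det D(u_1,u_2)=\Lambda_1\Lambda_2\re\Phi+O(h^{1/3})>0$. By~\eqref{Q3},
$Q(r,Du)+h^2|D^2u_3|^2\le Ch\omega^2$, and the upper bound follows from~\eqref{eq-excess}
and~\eqref{eq-omega}.

\subsection{The lower bound in the two-dimensional setting}

In both models it is enough to consider an admissible $u$ whose excess $X$ is at most $1$. We write
\[
 \delta:=X^{1/2}+h,\qquad\phi:=u-u_0,
\]
and let $d$ be the quantity of Lemma~\ref{lm-Q}, evaluated at $Du$. The lower bound $X\ge C_1h$ follows,
for small $h$, once we know that $\delta\ge ch^{1/2}$.

\begin{lemma}\label{lm-close}
In either model, after adding a constant to $u$, we have $\|d\|_p+\|\phi\|_p\le C\delta$.
\end{lemma}

\begin{proof}
By~\eqref{eq-excess} and Jensen's inequality, $\|d\|_p^p\le C(X^{p/2}+X)\le C\delta^p$. Near $r=\Ro$ there
is a fixed ring on which $\sigma_2\ge c$, and hence $v/r=\Lambda_2$. By~\eqref{Q1} we have
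$|\partial_r\phi|\le Cd$ everywhere and $|\partial_\theta\phi|\le Cd$ on this ring. In three dimensions
\eqref{Q1} also gives $\|h\partial_3\phi\|_p\le Ch$. Poincar\'e's inequality, applied with $x_3/h$ as the
third variable, bounds $\phi$ on the ring up to a constant. Integrating $\partial_r\phi$ along rays extends
the bound to the whole film.
\end{proof}

\begin{lemma}\label{lm-interp}
If $I$ is a bounded interval of length at least $h^{1/2}$ and $\varphi,g\in W^{1,1}(I;\C)$, then
\[
 \int_I|g|\le C\int_I\Big(h^{-1/2}|\varphi|+|\varphi'-g|+h^{1/2}|g'|\Big).
\]
\end{lemma}

\begin{proof}
Cut $I$ into intervals $J$ with $h^{1/2}\le|J|\le2h^{1/2}$. On each of them take $\chi\in C_c^1(J)$ with
$\int\chi=1$, $0\le\chi\le Ch^{-1/2}$ and $|\chi'|\le C/h$. Then $\sup_J|g|\le|\int\chi g|+\int_J|g'|$ and
$\int\chi g=\int\chi(g-\varphi')-\int\chi'\varphi$. Multiply by $|J|$ and sum.
\end{proof}

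We return to the reduced model and write $F=Du$. By Lemma~\ref{lm-close}, \eqref{eq-excess} and Fubini's
theorem, there is a radius $r<(\Ri+L)/2$ such that $u$ is of class $W^{2,2}$ on the circle of that radius
and satisfies there
\[
 \|d\|_p+\|\phi\|_p+h\|D^2u_3\|_2\le C\delta .
\]
Note that $\eps(r)\ge c$. Let $s=r\theta$. We claim that on this circle
\begin{equation}\label{eq-nofold}
 \Lambda_2\le F_{22}+|\partial_su_3|+Cd .
\end{equation}
Where $d\ge1$ this follows from $|F|\le Cd$. Where $d<1$, \eqref{Q2} gives
$0\le\det D(u_1,u_2)=\Lambda_1F_{22}+O(d)$, so that $|F_{22}|\le F_{22}+Cd$. It also gives
$|F_{22}|+|F_{32}|\ge\Lambda_2-Cd$. Since $F_{32}=\partial_su_3$, the claim follows.

Integration by parts shows that the mean of $F_{22}=\partial_su\cdot e_\theta$ equals the mean of
$u\cdot e_r/r$, which is $v/r+O(\delta)$. We average~\eqref{eq-nofold} and apply Lemma~\ref{lm-interp} with
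$\varphi=u_3=\phi_3$ and $g=\partial_su_3$. Since
$|\partial_s^2u_3|\le|D^2u_3|+|\partial_ru_3|/r\le|D^2u_3|+Cd$, we obtain
\[
 c\le\Lambda_2\,\eps(r)\le\fint|\partial_su_3|\ud s+C\delta\le Ch^{-1/2}\delta .
\]
This completes the proof of Theorem~\ref{thm-2d}.

\section{The 3D result}\label{sec-3d}

We now come to the main theorem.

\begin{theorem}\label{thm-3d}
Assume \eqref{H1}--\eqref{H3} and let $\Ti\in\mathcal I_*$. There are constants $0<C_1<C_2$ such that, for
all sufficiently small $h$,
\[
 \Ez+C_1h\le\inf_{u\text{ admissible}}\big(E_h^{3D}(u)+B_h^{3D}(u)\big)\le\Ez+C_2h .
\]
\end{theorem}

\subsection{The upper bound in the three-dimensional setting}

With $\Phi$ and $Y$ from Lemma~\ref{lm-wrinkle}, we take the Lipschitz deformation
\[
 u=ve_r+\iota\big(Y+ix_3\Lambda_3\Phi\big).
\]
For $r>L$ we have $Du=\diag\Lambda+O(h)$. Since $Q$ is locally Lipschitz in $F$ and vanishes at
$\diag\Lambda$, this gives $Q(r,Du)\le Ch$. For $r<L$ the derivatives in $r$ and $\theta$ of the term
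containing $x_3$ are $O(h^{1/2})$, so Lemma~\ref{lm-wrinkle} gives
\[
 \partial_ru=\Lambda_1e_r+O(h^{1/2}\omega),\qquad
 \tfrac1r\partial_\theta u=\iota(\Lambda_2\Phi)+O(h^{1/2}\omega),\qquad
 \partial_3u=\iota(i\Lambda_3\Phi).
\]
That is, $|Du-F_\Phi|\le Ch^{1/2}\omega$, and $Q(r,Du)\le Ch\omega^2$ by~\eqref{Q3}. In both regions
$\det Du=\Lambda_1\Lambda_2\Lambda_3+O(h^{1/3})>0$, so $u$ is admissible. By~\eqref{eq-excess}
and~\eqref{eq-omega} its excess is at most $Ch$.

\subsection{The lower bound in the three-dimensional setting}

The lower bound rests on a statement about planar maps: a strip of thickness $h$ cannot stay close to a
shortened copy of itself while remaining nearly unstrained. We identify $\R^2$ with $\C$.

\begin{lemma}\label{lm-strip}
Let $S=\{s+ix_3:0<s<b,\ |x_3|<h/2\}$, where $b>0$ is fixed and $h$ is small, and let $0\le m<1$. Then every
$V\in W^{1,p}(S;\C)$ satisfies
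\[
 \|\dist(DV,SO(2))\|_p+\|V-ms\|_p\ge c\,(1-m)\,h^{1/2},
\]
with $c>0$ depending only on $p$.
\end{lemma}

We postpone the proof to Section~\ref{sec-lemma}. Let $u$ be admissible with excess $X\le1$, and let
$\delta$, $\phi$, $d$ be as in Lemma~\ref{lm-close}. By that lemma and Fubini's theorem, there is a radius
$r<(\Ri+L)/2$ such that $u$ is of class $W^{1,p}$ on the cylindrical section of that radius, and
$\|d\|_p+\|\phi\|_p\le C\delta$ there. With $s=r\theta$, $b=\Ri$ and $m=v/(r\Lambda_2)=1-\eps(r)$, we define
on $S$
\[
 V=ms+\frac{\phi\cdot e_\theta+i\,\phi\cdot e_3}{\Lambda_2}.
\]
Then $\|V-ms\|_p\le C\delta$. Writing $F=Du$ and using $\partial_se_\theta=-e_r/r$, we find
\[
 \Lambda_2\,DV=\begin{pmatrix}F_{22}-\phi\cdot e_r/r&F_{23}\\F_{32}&F_{33}\end{pmatrix}.
\]
By~\eqref{Q2}, $\dist(DV,SO(2))\le C(d+|\phi|)$. Since $1-m=\eps(r)\ge c$, Lemma~\ref{lm-strip} yields
$\delta\ge ch^{1/2}$, and hence $X\ge C_1h$. This proves Theorem~\ref{thm-3d}.

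\subsection{Proof of Lemma~\ref{lm-strip}}\label{sec-lemma}

We use the Calder\'on--Zygmund estimate for the Cauchy transform \cite[Chapter~4]{AIM}. If $1<p<\infty$
and $g\in L^p(\C)$ has compact support, then $Z=(\pi z)^{-1}*g$ belongs to $W^{1,p}_{loc}$ and satisfies
\[
 \bar\partial Z=g,\qquad\|\partial Z\|_{L^p(\C)}\le C_p\|g\|_{L^p(\C)} .
\]
Let $\kappa$ denote the left-hand side of the inequality in the lemma.

\medskip
{\bf\noindent Step 1:} We replace $\partial_sV$ by a holomorphic function. Recall that
$\dist^2(DV,SO(2))=2|\bar\partial V|^2+2(|\partial V|-1)^2$. Let $Z$ be the Cauchy transform of
$\bar\partial V$, extended by zero outside $S$. By Weyl's lemma $V-Z$ is holomorphic in $S$, and so is its
derivative $\Psi=\partial V-\partial Z$. Since $\partial_sV=\partial V+\bar\partial V$, we get
\begin{equation}\label{eq-Psi}
 \|\partial_sV-\Psi\|_p+\|\eta\|_p\le C\kappa,\qquad\text{where }\eta:=\big||\Psi|-1\big| .
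\end{equation}

{\bf\noindent Step 2:} We bound $\Psi'$ in terms of $\eta$. Let
$z\in S':=\{h<s<b-h,\ |x_3|<h/4\}$, and let $\langle\cdot\rangle$ denote the mean over the circle
$z+\frac h4e^{it}$, which lies in $S$. We claim that
\begin{equation}\label{eq-Cara}
 \tfrac h4|\Psi'(z)|\le4\langle\eta\rangle+2\eta(z).
\end{equation}
Multiplying $\Psi$ by a constant of modulus one, we may assume that $\Psi(z)\ge0$. The power series at $z$
gives $\langle\re\Psi\rangle=|\Psi(z)|$ and $\frac h4\Psi'(z)=2\langle(\re\Psi-1)e^{-it}\rangle$. Because
$|\Psi|-\re\Psi\ge0$, it follows that
\[
 \tfrac h8|\Psi'(z)|\le\big\langle\eta+|\Psi|-\re\Psi\big\rangle
 =\langle\eta\rangle+\langle|\Psi|\rangle-|\Psi(z)|\le2\langle\eta\rangle+\eta(z),
\]
which is~\eqref{eq-Cara}. Integrating over $z\in S'$ and using~\eqref{eq-Psi}, we obtain
$\fint_{S'}|\Psi'|\le C\kappa/h$.

\medskip
{\bf\noindent Step 3:} We apply Lemma~\ref{lm-interp} on almost every horizontal segment of $S'$, with
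$\varphi=V-ms$ and $g=\Psi-m$. Since $|g|\ge1-m-\eta$, Steps 1 and 2 give
\[
 1-m\le\fint_{S'}\big(|g|+\eta\big)\le C\Big(h^{-1/2}\kappa+\kappa+h^{1/2}\,\frac\kappa h\Big)
 \le Ch^{-1/2}\kappa .
\]
This proves the lemma.\qed

\section{Discussion}\label{sec-disc}

We have recovered the scaling law of~\cite{BK} in both models, for the same loads. In the reduced model
the proof allows any $p\in(1,2]$, whereas~\cite{BK} takes $p=2$. Our theorems are stated for infima, as the
existence of minimizers plays no role in the argument.

Bella and Kohn asked whether something like their cascade is necessary for an excess of order $h$.
Lemma~\ref{lm-wrinkle} shows that the \emph{number} of wrinkles does not have to change. Their width
does change, so our profile contains higher and higher Fourier modes as $r$ approaches $L$. This agrees
with the picture in~\cite{Bella,BM,Mar}. We do not claim that tapering gives the optimal prefactor, or
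that it describes minimizers.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Lemma~\ref{lm-Q}. We use three standard facts about the singular values
$\lambda_1\ge\lambda_2\ge\lambda_3$ of a matrix $F$; see~\cite{HJ}. They are Lipschitz functions of $F$. A
simple nonzero singular value is a smooth function of $F$. By von Neumann's trace inequality,
$F_{11}\le\lambda_1$ and $F_{11}+F_{22}\le\lambda_1+\lambda_2$.

\begin{proof}[Proof of Lemma~\ref{lm-Q}]
Since $D\ft(\Lambda)=(\sigma_1,\sigma_2,0)$, we have the identity
\begin{equation}\label{eq-three}
\begin{aligned}
 Q={}&\big[\ft(\lambda)-\ft(\Lambda)-D\ft(\Lambda)\cdot(\lambda-\Lambda)\big]\\
 &+(\sigma_1-\sigma_2)(\lambda_1-F_{11})+\sigma_2(\lambda_1+\lambda_2-F_{11}-F_{22}).
\end{aligned}
\end{equation}
All three terms are nonnegative, so $Q\ge0$. The growth condition with $p>1$ gives $|F|^p\le C(1+Q)$. This
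proves the first part of~\eqref{Q1}. It also makes the second part and~\eqref{Q2} trivial when $Q$ is bounded
away from zero. We may therefore assume that $Q$ is small and $F$ is bounded. As $D^2\ft\ge c$ on bounded
sets and $\sigma_1-\sigma_2\ge c$, identity~\eqref{eq-three} yields
\begin{equation}\label{eq-small}
 |\lambda-\Lambda|^2+(\lambda_1-F_{11})+\sigma_2|\lambda_2-F_{22}|\le CQ .
\end{equation}
The first row and the first column of $F$ have length at most $\lambda_1$, and
$\lambda_1^2-F_{11}^2\le CQ$. Hence, if $F'$ is the lower right $2\times2$ block of $F$,
\begin{equation}\label{eq-block}
 F=\diag(\lambda_1,F')+O(Q^{1/2}).
\end{equation}
Moreover $|Fe_r|^2+|Fe_\theta|^2=|F|^2-|Fe_3|^2\le\lambda_1^2+\lambda_2^2$, and so
\[
 \sigma_2(F_{12}^2+F_{32}^2)\le\sigma_2(\lambda_1^2-F_{11}^2+\lambda_2^2-F_{22}^2)\le CQ .
\]
Together with~\eqref{eq-small} and~\eqref{eq-block}, this completes the proof of~\eqref{Q1}.

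Now let $r\le L$, so that $\sigma_2=0$ and $\Lambda_1>\Lambda_2=\Lambda_3$. The singular values of $F'$ are
at most $\lambda_1$. By~\eqref{eq-block} and~\eqref{eq-small}, both are therefore $\Lambda_2+O(Q^{1/2})$,
and in particular $|\det F'|\ge c$. Since $\lambda_1\det F'\ge\det F-CQ^{1/2}\ge-CQ^{1/2}$, we conclude that
$\det F'>0$. Polar decomposition gives $\dist(F',\Lambda_2SO(2))\le CQ^{1/2}$, and~\eqref{Q2} follows.

Finally let $F$ be near $K(r)$. The first term in~\eqref{eq-three} is at most
$C|\lambda-\Lambda|^2\le C\dist^2(F,K(r))$, and the third is zero. In a neighborhood of $K(r)$, of size
independent of $r$, the singular value $\lambda_1$ is simple. There $\lambda_1-F_{11}$ is a smooth nonnegative
function which vanishes on $K(r)$, so it too is at most $C\dist^2(F,K(r))$. This proves~\eqref{Q3}.
\end{proof}

\end{document}
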